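\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{ytableau}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ti}{\widetilde}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BK}{\operatorname{BK}}

\title{Ballot Pairs, Lipschitz Sets, and a Short Proof of\\ Skew Schur Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\ytableausetup{centertableaux,smalltableaux}
\maketitle

\begin{abstract}
Le and Nguyen extended Speyer's proof of the Lam--Postnikov--Pylyavskyy conjecture to skew
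Schur functions, by way of skew hives, the octahedron recurrence, and $L$-log-concavity.
We give a short proof of their theorem from the bialternant formula and Bender--Knuth
involutions. We first express the Schur coefficients of a product of two skew Schur functions
as numbers of integer Lipschitz functions with given boundary values. We then eliminate the
interior points one at a time, after which the inequality can be read off term by term.
The same argument gives an explicit injection and a four-term inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Schur log-concavity}

Throughout, $\lambda,\mu,\nu,\rho$ are partitions with $n$ parts, some of which may be zero,
and $s_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda$. We write $(\lambda,\mu)\in\ZZ^{2n}$ for
the concatenation. For $x,y\in\ZZ^{2n}$, let $P_{x,y}$ be the set of $z\in\ZZ^{2n}$ such that
$z_u-z_v$ lies weakly between $x_u-x_v$ and $y_u-y_v$ for all $u,v$. These are the lattice
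points of the smallest alcoved polytope containing $x$ and $y$. Our goal is a short proof of
the following theorem of Le--Nguyen.

\begin{thm}[{\cite[Theorem 1.2]{LN}}]\label{thm:main}
Suppose the partitions $\lambda,\mu,\nu,\rho,\ti\lambda,\ti\mu,\ti\nu,\ti\rho$ satisfy
\[
(\lambda,\mu)+(\nu,\rho)=(\ti\lambda,\ti\mu)+(\ti\nu,\ti\rho)
\qquad\text{and}\qquad
(\ti\lambda,\ti\mu),\,(\ti\nu,\ti\rho)\in P_{(\lambda,\mu),(\nu,\rho)}.
\]
Then $s_{\ti\lambda/\ti\mu}\,s_{\ti\nu/\ti\rho}-s_{\lambda/\mu}\,s_{\nu/\rho}$ is Schur positive.
\end{thm}

Lam--Postnikov--Pylyavskyy \cite{LPP} proved several cases and conjectured the statement for
straight shapes. Dobrovolska--Pylyavskyy \cite{DP} proved the containment of Schur supports
predicted by the conjecture, and Nguyen--Nguyen--Woodruff \cite{NNW} settled a further case by
an injection. Speyer \cite{Spe} proved the conjecture in full. Le--Nguyen's adaptation of his
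method is, to our knowledge, the only earlier proof of Theorem~\ref{thm:main}.

\subsection{Lipschitz sets}

\begin{definition}\label{def:lip}
Let $V$ be a nonempty finite set and $S\in\ZZ^V$. A \textit{Lipschitz set} in $S+2\ZZ^V$ is a
set of the form
\[
\{D\in S+2\ZZ^V~:~|D(u)-D(v)|\le w(u,v)\text{ for all }u,v\in V\},
\]
where $w:V\times V\to\ZZ$ is symmetric. Nothing else is required of $w$, and $u=v$ is allowed.
In particular, the empty set is a Lipschitz set.
\end{definition}

Theorem~\ref{thm:main} is an immediate consequence of the following decomposition.

\begin{thm}\label{thm:decomp}
Fix partitions $\alpha,\beta$ with $n$ parts. There is a finite list of Lipschitz sets $Q_j$ in
$(\alpha,\beta)+2\ZZ^{2n}$, with a partition $\kappa^j$ attached to each, such that
\[
s_{\lambda/\mu}\,s_{\nu/\rho}=\sum_{j\,:\,(\lambda-\nu,\,\mu-\rho)\in Q_j}s_{\kappa^j}
\]
for all partitions $\lambda,\mu,\nu,\rho$ with $\lambda+\nu=\alpha$ and $\mu+\rho=\beta$.
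\end{thm}

\begin{example}
For $n=1$, this is the Pieri rule. With $N=\alpha_1-\beta_1$, take $\kappa^j=(N-j,j)$ for
$0\le j\le N/2$, and define $Q_j$ by the inequality $|d_1-d_2|\le N-2j$.
\end{example}

\subsection{Relation to skeps and peelable tableaux}

The proof in \cite{Spe,LN} starts from the hive rule. It passes to (skew) skeps through the
octahedron recurrence, using the wavefronts of Henriques--Kamnitzer \cite{HK} to carry the
inequalities along. Half of the entries of a skep are then frozen. The number of ways to fill in
the other half is shown to be $L$-log-concave, by the Ahlswede--Daykin inequality and Murota's
theory of $L$-convexity. Finally, a symmetry coming from the octahedron recurrence allows one to
take a square root.

We keep Speyer's idea of freezing part of the data so that the rest obeys only difference
constraints. None of the other ingredients is needed, and we use no result from
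\cite{LN,Spe,NNW}. Our proof has three steps.
\begin{enumerate}
\item A sign-reversing involution expands $s_{\lambda/\mu}s_{\nu/\rho}$ as a sum over
\textit{ballot pairs} $(a,b)$ of tableaux (Theorem~\ref{thm:ballot}).
\item Once $a+b$ is frozen, ballot pairs correspond to the points of a projection of a Lipschitz
set (Lemmas~\ref{lem:KS} and~\ref{lem:sort}).
\item Counting the values of one coordinate turns a Lipschitz set into a sum of Lipschitz sets
(Lemma~\ref{lem:elim}).
\end{enumerate}
The rule in the first step is essentially the peelable tableaux rule of Nguyen--Nguyen--Woodruff
\cite[Theorem 1.2]{NNW} in other coordinates, and the interleaving of rows goes back to the
shuffle tableaux of Nguyen--Pylyavskyy \cite{NP}. We prove it by adapting Stembridge's proof of
the Littlewood--Richardson rule \cite{Ste}. The third step is Fourier--Motzkin elimination (see
\cite{MM} for its use on $L$-convex sets), refined to record the sizes of the fibers. We believe
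that this refinement, the second step, and Theorem~\ref{thm:decomp} are new.

\section{Ballot pairs}

\subsection{Tableaux and arrays}

Fix $m\ge1$, and write $[m]=\{1,\ldots,m\}$. A \textit{tableau} will mean a filling of a skew
shape with entries in $[m]$ that increase strictly along rows and weakly down columns, that is,
the transpose of a semistandard tableau. We use three standard facts; see
\cite[Sections 7.10 and 7.15]{EC2}.
\begin{enumerate}[(F1)]
\item The generating function for tableaux of shape $\lambda/\mu$ is the symmetric polynomial
$s_{\lambda'/\mu'}(x_1,\ldots,x_m)$. The ring automorphism $\omega$ exchanges $s_{\lambda/\mu}$
and $s_{\lambda'/\mu'}$.
\item For $\gamma\in\ZZ_{\ge0}^m$, let $\Delta_\gamma=\det(x_i^{\gamma_j+m-j})_{i,j\in[m]}$. If
$\gamma$ is a partition, then $s_\gamma(x_1,\ldots,x_m)=\Delta_\gamma/\Delta_0$.
\item For $1\le k<m$, the Bender--Knuth involution $\BK_k$ acts on the tableaux of any given skew
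shape. It only changes some entries $k$ to $k+1$ and some entries $k+1$ to $k$, and it exchanges
the multiplicities of these two entries.
\end{enumerate}

\begin{definition}
Let $G=[n]\times\{0,1,\ldots,m\}$. An \textit{array} is a function $a:G\to\ZZ$ such that,
whenever the indices lie in $G$,
\begin{align}
a(i,k)-a(i,k-1)&\in\{0,1\},\label{eq:row}\\
a(i,k)&\ge a(i+1,k).\label{eq:col}
\end{align}
Its \textit{$i$th row set} is $A_i=\{k\in[m]:a(i,k)>a(i,k-1)\}$. The row sets of an array $b$ are
denoted $B_i$. We say that $a$ has \textit{shape} $\lambda/\mu$ if $a(\cdot,0)=\mu$ and
$a(\cdot,m)=\lambda$.
\end{definition}

We identify arrays of shape $\lambda/\mu$ with tableaux of shape $\lambda/\mu$. The set $A_i$
consists of the entries in row $i$, and $a(\cdot,k)$ is the partition formed by $\mu$ together
with the entries at most $k$.

\subsection{The ballot rule}

\begin{definition}
Given a pair of arrays $(a,b)$, list their row sets alternately from the bottom up:
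\[
(R_1,R_2,\ldots,R_{2n})=(A_n,B_n,A_{n-1},B_{n-1},\ldots,A_1,B_1).
\]
For $0\le p\le 2n$, let $\gamma^p=\one_{R_1}+\cdots+\one_{R_p}\in\ZZ^m$, where $\one_R$ is the
indicator vector of $R$. The \textit{weight} of the pair is $\wt(a,b)=\gamma^{2n}$. We call
$(a,b)$ a \textit{ballot pair} if every $\gamma^p$ is a partition.
\end{definition}

\begin{thm}\label{thm:ballot}
If $m\ge|\lambda|-|\mu|+|\nu|-|\rho|$, then
\[
s_{\lambda/\mu}\,s_{\nu/\rho}=\sum_{(a,b)}s_{\wt(a,b)'},
\]
where the sum runs over ballot pairs of shapes $\lambda/\mu$ and $\nu/\rho$.
\end{thm}

\begin{example}\label{ex:ballot}
Take $\lambda/\mu=(2,2)/(1,0)$ and $\nu/\rho=(4,3)/(2,0)$, the running example of \cite{LN}.
The ballot pairs of weight $(3,2,2,1)$ are
\[
\left(\,\begin{ytableau}\none&1\\1&2\end{ytableau}\,,\
\begin{ytableau}\none&\none&3&4\\1&2&3\end{ytableau}\,\right),\quad
\left(\,\begin{ytableau}\none&1\\1&2\end{ytableau}\,,\
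\begin{ytableau}\none&\none&2&3\\1&3&4\end{ytableau}\,\right),\quad
\left(\,\begin{ytableau}\none&2\\1&2\end{ytableau}\,,\
\begin{ytableau}\none&\none&1&3\\1&3&4\end{ytableau}\,\right).
\]
Hence $s_{(4,3,1)}$ has coefficient $3$ in the product.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:ballot}]
The polynomial $s_{\lambda'/\mu'}s_{\nu'/\rho'}$ in $x_1,\ldots,x_m$ is symmetric. Multiplying it
by $x_1^{m-1}x_2^{m-2}\cdots x_m^0$ and antisymmetrizing gives
\[
\Delta_0\,s_{\lambda'/\mu'}\,s_{\nu'/\rho'}=\sum_{(a,b)}\Delta_{\wt(a,b)},
\]
where the sum runs over all pairs of the given shapes. It is enough to cancel the pairs that are
not ballot. We then divide by $\Delta_0$, note that the resulting identity holds for symmetric
functions because $m$ is at least its degree, and apply $\omega$.

Suppose $(a,b)$ is not ballot. Take the least $p$ for which $\gamma^p$ is not a partition, and
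then the least $k$ with $\gamma^p_k<\gamma^p_{k+1}$. Since $\gamma^{p-1}$ is a partition, we have
\[
\gamma^{p-1}_k=\gamma^{p-1}_{k+1},\qquad k\notin R_p,\qquad k+1\in R_p.
\]
If $p\ge2$, then $\gamma^{p-2}=\gamma^{p-1}-\one_{R_{p-1}}$ is also a partition. Therefore
\begin{equation}\label{eq:safe}
\text{neither $R_p$ nor $R_{p-1}$ contains $k$ without containing $k+1$.}
\end{equation}

The rows $R_{p+1},\ldots,R_{2n}$ make up a top portion of $a$ and a top portion of $b$. Apply
$\BK_k$ to each portion, and call the result $(a^*,b^*)$. We check that $a^*$ is an array; the
argument for $b^*$ is identical. Only the values $a(\cdot,k)$ have changed. So the only condition
in doubt is $a^*(i,k)\ge a(i+1,k)$, where $i<n$ is the last row of the top portion. Here $A_{i+1}$
is $R_p$ or $R_{p-1}$, so \eqref{eq:safe} leaves two cases. If $k\notin A_{i+1}$, then
\[
a(i+1,k)=a(i+1,k-1)\le a(i,k-1)\le a^*(i,k).
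\]
If $k+1\in A_{i+1}$, then
\[
a(i+1,k)=a(i+1,k+1)-1\le a(i,k+1)-1\le a^*(i,k).
\]

The rows $R_1,\ldots,R_p$ are untouched, so $(a^*,b^*)$ has the same $p$ and $k$, and our map is
an involution. Since $\gamma^p_{k+1}=\gamma^p_k+1$, it replaces the coordinates
$(\gamma_k,\gamma_{k+1})$ of the weight $\gamma$ by $(\gamma_{k+1}-1,\gamma_k+1)$. This swaps two
columns of the determinant $\Delta_\gamma$. Thus the two terms in an orbit cancel, and fixed
points contribute zero.
\end{proof}

\subsection{Pairs with a given sum}\label{subsec:sum}

\begin{definition}
For $S:G\to\ZZ$, put
\[
c(i,k)=S(i,k)-S(i,k-1),\qquad \sigma^i_k=\sum_{j=i}^n c(j,k)
\qquad(k\in[m]),
\]
so that $\sigma^i\in\ZZ^m$ and $\sigma^{n+1}=0$. We call $S$ \textit{admissible} if every $c(i,k)$
lies in $\{0,1,2\}$ and every $\sigma^i$ is a partition. A \textit{pair over $S$} is a pair of
arrays $(a,b)$ with $a+b=S$; no condition is placed on $a(\cdot,0)$ or $a(\cdot,m)$.
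\end{definition}

For a pair over $S$, the vectors $\gamma^p$ are the vectors $\sigma^i$ together with
\begin{equation}\label{eq:tau}
\tau^i=\sigma^{i+1}+\one_{A_i}=\sigma^i-\one_{B_i}\qquad(i\in[n]).
\end{equation}
In particular, the sum of a ballot pair is admissible, and every pair over $S$ has weight
$\sigma^1$. For the rest of this subsection, fix an admissible $S$. A pair over $S$ is determined
by its difference $D=a-b$.

\begin{lemma}\label{lem:KS}
The set $K_S=\{a-b:(a,b)\text{ is a pair over }S\}$ is a Lipschitz set in $S+2\ZZ^G$.
\end{lemma}

\begin{proof}
Let $D\in S+2\ZZ^G$. Conditions \eqref{eq:row} and \eqref{eq:col}, imposed on both $(S+D)/2$ and
$(S-D)/2$, read
\begin{align*}
|D(i,k)-D(i,k-1)|&\le\min\{c(i,k),\,2-c(i,k)\},\\
|D(i,k)-D(i+1,k)|&\le S(i,k)-S(i+1,k).
\end{align*}
The grid is connected, so for all other $u,v$ a large enough bound on $|D(u)-D(v)|$ is redundant.
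\end{proof}

We now locate the ballot pairs inside $K_S$.

\begin{definition}
A point $(i,k)\in G$ is \textit{loose} if $0<k<m$, $c(i,k)=c(i,k+1)=1$, and
$\sigma^{i+1}_k=\sigma^{i+1}_{k+1}$. All other points are \textit{firm}. This depends only on $S$.
\end{definition}

\begin{lemma}\label{lem:sort}
Every pair over $S$ agrees at all firm points with exactly one ballot pair over $S$.
\end{lemma}

\begin{example}
For the second pair in Example~\ref{ex:ballot}, the columns $0\le k\le4$ of $S$ and $D$ are
\[
S=\begin{pmatrix}3&4&5&6&6\\0&2&3&4&5\end{pmatrix},\qquad
D=\begin{pmatrix}-1&0&\boxed{-1}&-2&-2\\0&0&\boxed{1}&\boxed{0}&-1\end{pmatrix},
\]
with the loose points boxed. Lowering $D(2,2)$ to $-1$ gives another pair over $S$ with the same
firm values. It has $A_2=\{1,3\}$, so it is not ballot.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Call $(i,k)$ a \textit{defect} of a pair over $S$ if $\tau^i_k<\tau^i_{k+1}$. The ballot pairs
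are the pairs without defects. Since $\sigma^{i+1}$ and $\sigma^i$ are partitions, the two
formulas in \eqref{eq:tau} show that each of the following is equivalent to $(i,k)$ being a
defect:
\begin{align}
&\sigma^{i+1}_k=\sigma^{i+1}_{k+1},&& k\notin A_i,&& k+1\in A_i;\tag{A}\label{eq:A}\\
&\sigma^{i}_k=\sigma^{i}_{k+1},&& k\in B_i,&& k+1\notin B_i.\tag{B}\label{eq:B}
\end{align}
Together these say that $(i,k)$ is loose and is a \textit{valley} of $D$, meaning that
$D(i,k-1)>D(i,k)<D(i,k+1)$. Conversely, a loose valley satisfies \eqref{eq:A}. So the defects are
exactly the loose valleys.

\textbf{Uniqueness:} Consider a maximal run of consecutive loose points in a row. It has a firm
point on each side, and between these two firm points $D$ moves by steps $\pm1$. If the pair is
ballot, there is no valley, so all the up steps precede all the down steps. The values at the two
firm points determine the number of steps of each kind, and hence determine $D$ on the run.

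\textbf{Existence:} Among the finitely many pairs over $S$ with the given firm values, choose one
that maximizes $\sum_{u\in G}a(u)$. Suppose it has a defect in column $k$, and let
$I=\{i:(i,k)\text{ is a defect}\}$. For all $i\in I$ at once, add $1$ to $a(i,k)$ and subtract $1$
from $b(i,k)$. This changes only loose points, and it preserves \eqref{eq:row} by \eqref{eq:A}
and \eqref{eq:B}. We show that it also preserves \eqref{eq:col}, which contradicts maximality.
Below, $a$ and $b$ denote the arrays before the change.

Condition \eqref{eq:col} can fail for $a$ only if $i+1\in I$, $i\notin I$, and $a(i,k)=a(i+1,k)$.
In that case \eqref{eq:B} for row $i+1$ gives $\sigma^{i+1}_k=\sigma^{i+1}_{k+1}$, and
\eqref{eq:A} for row $i+1$ gives
\[
a(i,k-1)\ge a(i+1,k-1)=a(i,k),\qquad a(i,k+1)\ge a(i+1,k+1)=a(i,k)+1.
\]
So row $i$ satisfies \eqref{eq:A}, although $i\notin I$.

Condition \eqref{eq:col} can fail for $b$ only if $i\in I$, $i+1\notin I$, and $b(i,k)=b(i+1,k)$.
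In that case \eqref{eq:A} for row $i$ gives $\sigma^{i+1}_k=\sigma^{i+1}_{k+1}$, and
\eqref{eq:B} for row $i$ gives
\[
b(i+1,k-1)\le b(i,k-1)=b(i+1,k)-1,\qquad b(i+1,k+1)\le b(i,k+1)=b(i+1,k).
\]
So row $i+1$ satisfies \eqref{eq:B}, although $i+1\notin I$.
\end{proof}

\section{Skew Schur log-concavity}

\subsection{Elimination}

The next lemma takes the place of $L$-log-concavity and the Ahlswede--Daykin inequality.

\begin{lemma}\label{lem:elim}
Let $K$ be a Lipschitz set in $S+2\ZZ^V$. Let $z\in V$, and assume $W=V\setminus\{z\}$ is
nonempty. For an integer $t\ge0$, let $K_t$ be the set of $D\in\ZZ^W$ having more than $t$
extensions to an element of $K$. Then $K_t$ is a Lipschitz set in $S|_W+2\ZZ^W$, and it is empty
for large $t$.
\end{lemma}

\begin{proof}
We may assume that $K$ is nonempty, so $w(z,z)\ge0$. Rounding down, we may also assume that
$w(u,v)\equiv S(u)+S(v)\pmod 2$ for all $u,v$. Let $D\in S|_W+2\ZZ^W$ satisfy the inequalities
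that do not involve $z$. The allowed values at $z$ are the integers of the same parity as $S(z)$
in the interval $[L,U]$, where
\[
L=\max_{u\in W}\bigl(D(u)-w(u,z)\bigr),\qquad U=\min_{v\in W}\bigl(D(v)+w(v,z)\bigr).
\]
Both $L$ and $U$ have that parity. So there are more than $t$ allowed values if and only if
$U-L\ge2t$, that is,
\[
D(u)-D(v)\le w(u,z)+w(v,z)-2t\qquad\text{for all }u,v\in W.
\]
The right side is symmetric in $u$ and $v$. Hence $K_t$ is the Lipschitz set defined by
\[
w_t(u,v)=\min\{w(u,v),\ w(u,z)+w(v,z)-2t\}.
\]
For large $t$ we have $w_t(u,u)<0$, so $K_t$ is empty.
\end{proof}

\begin{cor}\label{cor:elim}
Let $K$ be a Lipschitz set in $S+2\ZZ^V$, and let $X\subseteq V$ be nonempty.
\begin{enumerate}[(a)]
\item The projection $\{D|_X:D\in K\}$ is a Lipschitz set in $S|_X+2\ZZ^X$.
\item There is a finite list of Lipschitz sets $Q_j$ in $S|_X+2\ZZ^X$ such that
\[
\#\{D\in K:D|_X=d\}=\#\{j:d\in Q_j\}\qquad\text{for all }d\in\ZZ^X.
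\]
\end{enumerate}
\end{cor}

\begin{proof}
Both parts are trivial when $X=V$. Otherwise, pick $z\in V\setminus X$ and induct on
$|V\setminus X|$. For (a), the sets $K$ and $K_0$ have the same projection. For (b), an element of
$\ZZ^W$ with exactly $r$ extensions lies in exactly $r$ of the sets $K_t$. Thus
\[
\#\{D\in K:D|_X=d\}=\sum_{t\ge0}\#\{D\in K_t:D|_X=d\},
\]
and we concatenate the lists for the finitely many nonempty $K_t$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $m=\max\{1,|\alpha|-|\beta|\}$, and let $\SSS$ be the finite set of admissible $S$ with
$S(\cdot,m)=\alpha$ and $S(\cdot,0)=\beta$. Let $X\subseteq G$ consist of columns $m$ and $0$,
listed in this order, so that $\ZZ^X=\ZZ^{2n}$. Every point of $X$ is firm.

For $S\in\SSS$, let $\overline K_S$ be the projection of $K_S$ to the firm points. It is a
Lipschitz set by Lemma~\ref{lem:KS} and Corollary~\ref{cor:elim}(a). Applying
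Corollary~\ref{cor:elim}(b) to $\overline K_S$ and $X$ gives Lipschitz sets $Q_{S,j}$ in
$(\alpha,\beta)+2\ZZ^{2n}$. We attach the partition $\kappa(S)=(\sigma^1)'$ to each of them.

Now let $\lambda+\nu=\alpha$ and $\mu+\rho=\beta$, and put $d=(\lambda-\nu,\mu-\rho)$. A pair over
$S$ has shapes $\lambda/\mu$ and $\nu/\rho$ exactly when $D|_X=d$. By Lemma~\ref{lem:sort}, the
number of ballot pairs over $S$ with these shapes is
\[
\#\{D\in\overline K_S:D|_X=d\}=\#\{j:d\in Q_{S,j}\}.
\]
Every ballot pair with these shapes lies over some $S\in\SSS$, so Theorem~\ref{thm:ballot} gives
\[
s_{\lambda/\mu}\,s_{\nu/\rho}=\sum_{S\in\SSS}\ \sum_{j\,:\,d\in Q_{S,j}}s_{\kappa(S)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi=(\alpha,\beta)$ be the common sum, and put $d=(\lambda-\nu,\mu-\rho)$ and
$\ti d=(\ti\lambda-\ti\nu,\ti\mu-\ti\rho)$. The map $x\mapsto2x-\pi$ sends $(\lambda,\mu)$,
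$(\nu,\rho)$, $(\ti\lambda,\ti\mu)$ to $d$, $-d$, $\ti d$, respectively. So the hypothesis says
that
\[
|\ti d_u-\ti d_v|\le|d_u-d_v|\qquad\text{for all }u,v.
\]
Hence every Lipschitz set in $\pi+2\ZZ^{2n}$ that contains $d$ also contains $\ti d$. By
Theorem~\ref{thm:decomp},
\[
s_{\ti\lambda/\ti\mu}\,s_{\ti\nu/\ti\rho}-s_{\lambda/\mu}\,s_{\nu/\rho}
=\sum_{j\,:\,\ti d\in Q_j,\ d\notin Q_j}s_{\kappa^j}.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{An injection}

Corollary~\ref{cor:elim}(b) comes from a bijection. List $V\setminus X$ as $z_1,\ldots,z_r$. Given
$D\in K$, hold its other values fixed, and let $t_1$ be the number of allowed values at $z_1$ that
are smaller than $D(z_1)$. Deleting $z_1$ leaves an element of $K_{t_1}$, and this element
together with $t_1$ determines $D$. Repeating with $K_{t_1}$ and $z_2$, and so on, identifies $K$
with the set of tuples $(t_1,\ldots,t_r,d)$ such that $d\in(\cdots(K_{t_1})_{t_2}\cdots)_{t_r}$.

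In the setting of Theorem~\ref{thm:main}, start from a ballot pair of shapes $\lambda/\mu$ and
$\nu/\rho$ with sum $S$. Restrict $a-b$ to the firm points, and encode it as above with
$K=\overline K_S$. Replace $d$ by $\ti d$, decode, and fill each run of loose points with its up
steps first. This is a weight-preserving injection into the ballot pairs of shapes
$\ti\lambda/\ti\mu$ and $\ti\nu/\ti\rho$.

\subsection{A four-term inequality}

Fix $\alpha$ and $\beta$. For partitions with $\lambda+\nu=\alpha$ and $\mu+\rho=\beta$, write
$F(\lambda-\nu,\mu-\rho)=s_{\lambda/\mu}s_{\nu/\rho}$.

\begin{cor}
Suppose $d,e,f,g$ lie in the domain of $F$ and, for all $u,v$,
\[
|f_u-f_v|\le\min\{|d_u-d_v|,|e_u-e_v|\},\qquad |g_u-g_v|\le\max\{|d_u-d_v|,|e_u-e_v|\}.
\]
Then $F(f)+F(g)-F(d)-F(e)$ is Schur positive.
\end{cor}

\begin{proof}
A set $Q_j$ from Theorem~\ref{thm:decomp} that contains $d$ or $e$ contains $f$. One that contains
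both $d$ and $e$ also contains $g$.
\end{proof}

\begin{example}
Let $\alpha=(4,2)$ and $\beta=(0,0)$. Take $d=(2,0,0,0)$, $e=(0,2,0,0)$, $f=0$, and $g=d+e$. The
resulting difference is
\[
s_{21}s_{21}+s_{32}s_{1}-s_{31}s_{11}-s_{22}s_{2}=2s_{33}+s_{321}+s_{2211}.
\]
\end{example}

\section{Final remarks}

The sets $Q_j$ are constructed after choosing an order of elimination. One may ask for a canonical
choice, perhaps indexed by a basis of the corresponding tensor products of Schur modules.

Chan--Chen--Pak--Soskin \cite{CCPS} extended the inequalities of \cite{LPP} in a different
direction, using Temperley--Lieb immanants. We do not know whether their Ahlswede--Daykin--Schur
inequality can also be proved by elimination.

\begin{thebibliography}{CCPS26}

\bibitem[CCPS26]{CCPS} S.~H. Chan, H.~Chen, I.~Pak, and D.~Soskin.
Correlation inequalities for Schur positivity. arXiv:2606.06688, 2026.

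\bibitem[DP07]{DP} G.~Dobrovolska and P.~Pylyavskyy.
On products of $\mathfrak{sl}_n$ characters and support containment.
\textit{J. Algebra}, 316(2):706--714, 2007.

\bibitem[HK06]{HK} A.~Henriques and J.~Kamnitzer.
The octahedron recurrence and $\mathfrak{gl}_n$ crystals.
\textit{Adv. Math.}, 206(1):211--249, 2006.

\bibitem[LN26]{LN} T.~Le and S.~Nguyen.
Skew hives, skew skeps, skew Schur log-concavity. arXiv:2608.13544, 2026.

\bibitem[LPP07]{LPP} T.~Lam, A.~Postnikov, and P.~Pylyavskyy.
Schur positivity and Schur log-concavity.
\textit{Amer. J. Math.}, 129(6):1611--1622, 2007.

\bibitem[MM21]{MM} S.~Moriguchi and K.~Murota.
Note on the polyhedral description of the Minkowski sum of two L-convex sets.
arXiv:2110.10445, 2021.

\bibitem[NNW25]{NNW} C.~Nguyen, S.~Nguyen, and D.~Woodruff.
Shuffle tableaux, Littlewood--Richardson coefficients, and Schur log-concavity.
arXiv:2506.00349, 2025.

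\bibitem[NP25]{NP} S.~Nguyen and P.~Pylyavskyy.
Temperley--Lieb crystals. \textit{Int. Math. Res. Not.}, 2025(7), 2025.

\bibitem[Spe26]{Spe} D.~E Speyer.
L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy.
arXiv:2601.05007, 2026.

\bibitem[Sta99]{EC2} R.~P. Stanley.
\textit{Enumerative Combinatorics}, volume 2. Cambridge University Press, 1999.

\bibitem[Ste02]{Ste} J.~R. Stembridge.
A concise proof of the Littlewood--Richardson rule.
\textit{Electron. J. Combin.}, 9:Note 5, 2002.

\end{thebibliography}

\end{document}
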